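\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\x}{{\tt x}}
\newcommand{\y}{{\tt y}}
\newcommand{\uu}{{\tt u}}

\begin{document}

\title[A Type of Permutation Trinomials beyond $\F_{q^2}$]{A Type of Permutation Trinomials beyond Quadratic Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a power of a prime $p$. Hou determined when $a\x+b\x^q+\x^{2q-1}$ permutes $\F_{q^2}$. We answer the same question over every finite field of characteristic $p$, whether or not it contains $\F_q$, with arbitrary coefficients. We then replace the trinomial by $\x h(\x^{q-1})$, where $h\in\F_{q^n}[\x]$ has degree $d\ge2$ and is not a monomial. Such a polynomial does not permute $\F_{q^n}$ if $n\ge3$ and $q>d^C$, where $C$ is an absolute constant. For $n\ge8$ and $q\ge4$ we prove this in the optimal range $d\le q$.
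\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $q$ is a power of a prime $p$. A permutation polynomial (PP) of a finite field $K$ is a polynomial over $K$ that induces a bijection of $K$. Our subject is
\[
f=a\x+b\x^q+\x^{2q-1}.
\]
Hou found all PPs of $\F_{q^2}$ of this form, first for $a,b\in\F_q$ \cite{Hou1} and then for $a,b\in\F_{q^2}$ \cite{Hou2}. These PPs fall into infinite families, and they occur in every characteristic. Ding and Zieve \cite{DZ} later classified a large class of permutation quadrinomials, again over $\F_{q^2}$.

Over $\F_{q^n}$ with $n$ arbitrary, the closest results that we know concern binomials. The PPs $\x^r(\x^{q-1}+a)$ were studied by Masuda, Rubio and Santiago \cite{MRS}, and were classified by Fan \cite{Fan} and by Ni, Pang, Yu and Yuan \cite{NPYY}. The PPs $\x^r(\x^{2(q-1)}+a)$ were classified by Tang and Fan \cite{TF}. For our $f$, these papers cover the case where $ab=0$ and $K\supset\F_q$. When $q\le3$, the degree of $f$ is at most $5$ and Dickson's table \cite[Table~7.1]{LN} applies.

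Theorem~A settles the problem for all $q$, $K$, $a$ and $b$. It shows that Hou's families are confined to the case where $x\mapsto x^q$ has order $2$ on $K$. Theorems~B and C show that this phenomenon is not special to trinomials: they exclude $\x h(\x^{q-1})$ for arbitrary $h$ of moderate degree.

Like the necessity proofs in \cite{Hou1,Hou2,MRS,Fan,TF}, the proof of Theorem~A uses Hermite's criterion. Evaluating power sums as constant terms or residues is also an idea found in \cite{Hou1,TF}. What makes our proof short is a family of exponents for which the power sum is a single coefficient that splits into two factors. Theorem~B comes from the classification of exceptional polynomials, applied to a twist over a rational function field. For $n=3,4$ the Weil bound for the curve $f(\x)=f(\y)$ gives no information. There we work with an $n$-dimensional variety instead, and follow one of its components along paths of valuations.

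\section{Statements of Theorems A, B and C}

Let $|K|=p^m$ and $q=p^e$. The function induced by $f$ on $K$ depends on $e$ only modulo $m$. If $m\mid e$, it is $x\mapsto(a+b+1)x$. Otherwise we may assume that $|K|=qQ$, where $Q>1$ is a power of $p$. The case $Q=q$ is \cite[Theorems~A and B]{Hou2}, and the following theorem covers all the others.

\medskip
\noindent{\bf Theorem A.} {\em Let $q,Q>1$ be distinct powers of $p$, and let $a,b\in\F_{qQ}$. The polynomial $f=a\x+b\x^q+\x^{2q-1}$ permutes $\F_{qQ}$ in exactly the following cases.
\begin{itemize}
\item[(i)] $a=b=0$ and $\gcd(2q-1,qQ-1)=1$.
\item[(ii)] $q\in\{2,3\}$, $Q$ is an even power of $p$, and $a=-b^2\ne0$.
\end{itemize}
In particular, if $q\ge4$, $n\ge3$ and $(a,b)\ne(0,0)$, then $f$ is not a PP of $\F_{q^n}$.}

\medskip
\noindent{\bf Theorem B.} {\em Let $q\ge4$, and let $h\in\F_{q^n}[\x]$ have degree $d$, where $2\le d\le q$. Assume that $n\ge8$, or more generally that $d^4\le q^{n-4}$. If $\x h(\x^{q-1})$ is a PP of $\F_{q^n}$, then $h$ is a monomial.}

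\medskip
\noindent{\bf Theorem C.} {\em There is an absolute constant $C$ with the following property. Let $n\ge3$, let $h\in\F_{q^n}[\x]$ have degree $d\ge2$, and let $q>d^C$. If $\x h(\x^{q-1})$ is a PP of $\F_{q^n}$, then $h$ is a monomial.}

\medskip
The range $2\le d\le q$ in Theorem~B cannot be extended at either end: if $c$ generates $\F_{q^n}^*$, then $\x^q-c\x$ and $\x^{q^2}-c\x$ are PPs, with $d=1$ and $d=q+1$. The hypothesis $q\ge4$ is needed by Theorem~A~(ii). The hypothesis $n\ge3$ in Theorem~C is needed by \cite{Hou1}.

\section{Proof of Theorem A}

\subsection{Sufficiency}\

\medskip
For $a=b=0$, condition (i) is the usual criterion for a monomial to be a PP. In (ii), $qQ$ is an odd power of $p$. If $q=2$, then $f=(\x+b)^3+b^3$ and $3\nmid qQ-1$. If $q=3$, then $f$ is the Dickson polynomial $D_5(\x,b)=\x^5-5b\x^3+5b^2\x$, which is a PP because $5\nmid(qQ)^2-1$ \cite[Theorem~7.16]{LN}.

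In the rest of this section, $f$ is a PP of $K=\F_{qQ}$ and $(a,b)\ne(0,0)$. We have to prove (ii).

\subsection{Two families of power sums}\

\medskip
Write $f=\x h(\x^{q-1})$, where $h=\uu^2+b\uu+a=(\uu-\alpha)(\uu-\beta)$. Let $[\uu^j]$ denote the coefficient of $\uu^j$. For $0<s<qQ-1$ we have $\sum_{x\in K}f(x)^s=0$, that is,
\begin{equation}\label{her}
\sum_{j:\ qQ-1\,\mid\, s+j(q-1)}[\uu^j]h^s=0.
\end{equation}
If $s\le Q-1$, then $\deg f^s<2(qQ-1)$, so only $s+j(q-1)=qQ-1$ can contribute. Hence
\begin{equation}\label{one}
[\uu^{Q+t}]\,h^{Q-1-t(q-1)}=0\qquad\text{for }0\le t<\frac{Q-1}{q-1}.
\end{equation}
Let $\F_{q_0}=\F_q\cap K$ and $N=(qQ-1)/(q_0-1)$. Both $q$ and $Q$ are powers of $q_0$, and $\gcd(Q-1,qQ-1)=q_0-1$. For $s=t(Q-1)$ we have $Q(s+j(q-1))\equiv(Q-1)(tQ-j)\pmod{qQ-1}$. So \eqref{her} also gives
\begin{equation}\label{two}
\sum_{j\equiv tQ\ (\mathrm{mod}\ N)}[\uu^j]\,h^{t(Q-1)}=0\qquad\text{for }1\le t\le q.
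\end{equation}

Let $T$ be a power of $p$ and put $h^*=(1-\alpha\uu)(1-\beta\uu)$. Since $(h^*)^T\equiv1\pmod{\uu^T}$, reversing the order of the coefficients gives
\begin{equation}\label{top}
[\uu^{2(T-t)-j}]\,h^{T-t}=[\uu^j]\,(h^*)^{-t}\qquad(t\le T,\ j<T).
\end{equation}
For $t=1$ and $j\ge0$, the right side is $H_j=\sum_{i=0}^j\alpha^i\beta^{j-i}$. Thus \eqref{one} with $t=0$ says that $H_{Q-2}=0$. This is impossible if $\alpha\beta=0$ or $\alpha=\beta$. Therefore $\rho=\beta/\alpha$ is defined, and
\begin{equation}\label{rho}
\rho\ne1,\qquad\rho^{Q-1}=1.
\end{equation}
In particular, $Q\ge3$.

\subsection{The case $Q<q$}\

\medskip
Here $N\ge(q_0Q^2-1)/(q_0-1)>Q^2+Q$. For $t=Q+1$, the sum \eqref{two} therefore has the single term $[\uu^{Q^2+Q}]h^{Q^2-1}=H_{Q^2-Q-2}$. It is nonzero because $\rho^{Q^2-Q-1}=\rho^{-1}\ne1$. This is a contradiction.

\subsection{The case $Q>q$, $b=0$}\

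\medskip
Now $\rho=-1$, so $p$ is odd, and only even powers of $\uu$ occur in powers of $h$.

\medskip
{\bf Case 1.} Suppose that $q_0<q$, or that $K=\F_{q^n}$ with $n$ odd. In the first situation $N>2Q$. In the second, $N$ is odd and $N>Q$. Either way, only $j=2Q$ contributes to \eqref{two} with $t=2$. The sum is $\binom{2Q-2}Qa^{Q-2}=a^{Q-2}\ne0$, a contradiction.

\medskip
{\bf Case 2.} Suppose that $K=\F_{q^n}$ with $n\ge4$ even. By \eqref{one} with $t=q+2$, the prime $p$ divides $\binom sj$, where $s=Q-q^2-q+1$ and $j=(Q+q+2)/2$. The base $q$ digits of $s$ and $j$, starting from the lowest, are
\[
(1,\,q-1,\,q-2,\,q-1,\dots,q-1)\quad\text{and}\quad
\Bigl(1,\frac{q+1}2,\frac{q-1}2,\dots,\frac{q-1}2\Bigr).
\]
For $0\le i<q$ we have $\binom{q-1}i\equiv(-1)^i$ and $\binom{q-2}i\equiv(-1)^i(i+1)$ modulo $p$. Lucas' theorem gives $\binom sj\equiv\pm\frac{q+1}2\not\equiv0$, a contradiction.

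\subsection{The case $Q>q$, $b\ne0$}\

\medskip
Write $Q=qR$. We have $\rho\ne\pm1$. Since $h\in K[\uu]$, there is $\epsilon\in\{1,-1\}$ with $\rho^{qQ}=\rho^\epsilon$. By \eqref{rho},
\begin{equation}\label{eps}
\rho^q=\rho^R=\rho^\epsilon.
\end{equation}
Put $\tau=\rho+\rho^{-1}=b^2/a-2$.

\medskip
$1^\circ$ Let $2\le t<q$ and $t\le R$. The power in \eqref{one} is $h^{t-1}(h^{R-t})^q$, and $t$ is the only integer in $[0,2t-2]$ that is congruent to $t$ modulo $q$. Hence
\begin{equation}\label{split}
\bigl([\uu^t]h^{t-1}\bigr)\cdot\bigl([\uu^R]h^{R-t}\bigr)^q=0.
\end{equation}
By \eqref{top}, $[\uu^R]h^{R-t}$ is the coefficient of $\uu^{-1}$ in the expansion of $\uu^{R-1}h^{-t}$ at infinity. This is the sum of the residues at $\alpha$ and $\beta$. As $t\le R$, we may replace $\uu^R$ by $\alpha^R$ at $\alpha$, and by $\beta^R$ at $\beta$. Therefore
\[
[\uu^R]h^{R-t}=\alpha^{R-2t}J_t,\qquad J_t=I_t(\rho)+\rho^{\epsilon-2t}I_t(\rho^{-1}),
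\]
where $I_t(\rho)$ is the residue of $\uu^{-1}(\uu-1)^{-t}(\uu-\rho)^{-t}$ at $\uu=1$. We have
\[
I_2(\rho)=\frac{\rho-3}{(1-\rho)^3},\qquad I_3(\rho)=\frac{\rho^2-5\rho+10}{(1-\rho)^5}.
\]
If $\epsilon=1$, then $J_2=(\rho-\rho^{-1})/(1-\rho)^3\ne0$. If $\epsilon=-1$, then
\[
J_2=\frac{(\rho^2-1)(\tau-3)}{\rho^2(1-\rho)^3},\qquad
J_3=\frac{(\rho^2-1)(\tau^2-5\tau+9)}{\rho^2(1-\rho)^5}.
\]

\medskip
$2^\circ$ For $q\ge3$, equation \eqref{split} with $t=2$ gives $J_2=0$, so $\epsilon=-1$ and $\tau=3$. For $q=2$ the same conclusion follows from \eqref{eps}. If $p\ge5$, we may take $t=3$. Then $[\uu^3]h^2=2b\ne0$ and $\tau^2-5\tau+9=3\ne0$, contrary to \eqref{split}.

So $p\in\{2,3\}$, and $\tau=3$ means that $a=-b^2$. The order of $\rho$ is $p+1$. By \eqref{eps}, $q$ and $R$ are odd powers of $p$, so $Q$ is an even power. If $q=p$, we have obtained (ii).

\medskip
$3^\circ$ It remains to exclude $q\ge p^3$. Put $h_0=\uu^2+\uu-1\in\F_p[\uu]$, so that $[\uu^j]h^s=b^{2s-j}[\uu^j]h_0^s$. Write $1/h_0=\sum_{j\ge0}e_j\uu^j$. If $q_0<q$, then $q\ge q_0^3$ and $N>7Q$, so for $t\le5$ the only term of \eqref{two} is $j=tQ$.

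\medskip
{\bf Case 1.} Suppose that $p=3$ and $q_0=q$. Then $R\ge q\ge27$, and we use \eqref{split} with $t=5$. We have
\[
h_0^4=1-\uu-\uu^2-\uu^3+\uu^4+\uu^5-\uu^6+\uu^7+\uu^8,
\]
so the first factor is nonzero. Put $T=R/9$. From $h_0^{R-5}=h_0^4\,h_0(\uu^9)^{T-1}$ we get $[\uu^R]h_0^{R-5}=[\uu^T]h_0^{T-1}$. This is nonzero by \eqref{top}, since $\rho^{T-1}=-1$. So \eqref{split} fails.

\medskip
{\bf Case 2.} Suppose that $p=3$ and $q_0<q$. Put $T=Q/9\equiv1\pmod8$. We have $h_0^{4Q-4}=h_0^5\,h_0(\uu^9)^{4T-1}$ and $[\uu^0]h_0^5=[\uu^9]h_0^5=-1$. The sequence $e_j$ has period $8$ and begins $-1,-1,1,0,1$. Hence
\[
\begin{split}
-[\uu^{4Q}]h_0^{4Q-4}&=\bigl([\uu^{4T}]+[\uu^{4T-1}]\bigr)\frac{h_0(\uu^T)^4}{h_0}\\
&=(e_4-e_3-e_2-e_1+e_0)+(e_3-e_2-e_1-e_0)=1.
\end{split}
\]
This contradicts \eqref{two} with $t=4$.

\medskip
{\bf Case 3.} Suppose that $p=2$ and $q_0<q$. Put $T=Q/8\equiv2\pmod3$. We have $h_0^{5Q-5}=h_0^3\,h_0(\uu^8)^{5T-1}$ and $h_0^5\equiv1+\uu+\uu^2+\uu^4+\uu^5\pmod{\uu^6}$. The sequence $e_j$ has period $3$ and begins $1,1,0$. Hence
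\[
[\uu^{5Q}]h_0^{5Q-5}=[\uu^{5T}]\frac{h_0(\uu^T)^5}{h_0}=e_{10}+e_8+e_6+e_2+e_0=1.
\]
This contradicts \eqref{two} with $t=5$.

\medskip
{\bf Case 4.} Suppose that $p=2$ and $q_0=q$, so that $K=\F_{q^n}$ with $n$ odd. Then $Q\equiv4$ and $N\equiv1$ modulo $12$, and $Q<N<\frac32Q$. The indices in \eqref{two} with $t=3$ are $j=3Q+lN$, $-2\le l\le2$. We have
\[
h_0^3=1+\uu+\uu^3+\uu^5+\uu^6,\qquad h_0^{-3}=\frac{(1+\uu+\uu^2)(1+\uu^4)}{1+\uu^{12}}.
\]
So $[\uu^j]\,h_0(\uu^Q)^3h_0^{-3}$ is the parity of the number of $i\in\{0,1,3,5,6\}$ such that $iQ\le j$ and $l-4i\equiv0,1,2,4,5$ or $6\pmod{12}$. For $l=-2,-1,0,1,2$, these $i$ form the sets
\[
\emptyset,\quad\emptyset,\quad\{0,3\},\quad\{0,3\},\quad\{0,3,5\}.
\]
Exactly one term of \eqref{two} is nonzero. This contradiction proves Theorem~A.

\section{Proof of Theorem B}

A polynomial $g$ over a field $F$ is {\em exceptional} if every absolutely irreducible factor of $g(\x)-g(\y)$ in $F[\x,\y]$ is a scalar multiple of $\x-\y$. We use three standard facts for finite $F$; see \cite{Zie}.
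\begin{itemize}
\item[(a)] A PP of $F$ of degree at most $|F|^{1/4}$ is exceptional.
\item[(b)] The composition factors over $F$ of an exceptional polynomial are exceptional.
\item[(c)] A monic exceptional polynomial of prime degree $\ell\ne p$ has the form $D_\ell(\x+c_1,c_2)+c_3$, where $D_\ell(\x,c)=\x^\ell-\ell c\x^{\ell-2}+\cdots$ is the Dickson polynomial and $D_\ell(\x,0)=\x^\ell$.
\end{itemize}
The next theorem goes back to Fried, Guralnick and Saxl \cite{FGS}, and depends on the classification of finite simple groups. We need it over an infinite field; for this form see \cite[\S1]{GRZ}.

\begin{thm}\label{fgs}
Let $g$ be a separable, indecomposable, exceptional polynomial over a field of characteristic $p$. Then $\deg g$ is a prime, or $\deg g$ is a power of $p$, or $p\in\{2,3\}$ and $\deg g=P(P-1)/2$ with $P=p^e$, $e>1$ odd. In the last case the arithmetic monodromy group is $\mathrm{P\Gamma L}_2(P)$, acting on the pairs $\{z,z^P\}$, $z\in\F_{P^2}\setminus\F_P$.
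\end{thm}

Let $K=\F_{q^n}$, and suppose that $f=\x h(\x^{q-1})$ is a monic counterexample to Theorem~B. Its degree $D=dq-(d-1)$ satisfies $q\nmid D$, $\gcd(D,q-1)=1$ and $D^4\le q^n$. By (a), $f$ is exceptional.

Call $g\in K[\x]$ {\em homogeneous} if it is monic, $g(0)=0$, and $g(c\x)=c^{\deg g}g(\x)$ for all $c\in\F_q^*$. The last condition says that all exponents of $g$ are congruent modulo $q-1$. Choose $g$ of least degree among the homogeneous exceptional polynomials over $K$ that are not monomials and have degree dividing $D$. The polynomial $f$ is one of them.

\medskip
$1^\circ$ Let $s$ be transcendental over $K$, and put $F=K(s^{q-1})$. A monic $B\in\x K[\x]$ is homogeneous exactly when its twist $\widetilde B=s^{-\deg B}B(s\x)$ lies in $F[\x]$. Since $K$ is algebraically closed in $K(s)$, the polynomial $g$ is exceptional over $K(s)$. Hence $\widetilde g$ is exceptional over $F$.

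We claim that $\widetilde g$ is indecomposable over $F$. Otherwise $\widetilde g=A_1\circ B_1$ over $F$, where $A_1,B_1$ are monic of degree $>1$ and vanish at $0$. Then $B=s^{\deg B_1}B_1(\x/s)$ is a monic divisor of $g$ in $K(s)[\x]$, so $B\in K[\x]$. It is homogeneous because $\widetilde B=B_1$. We have $g=A\circ B$ with $A\in K[\x]$, and $A$ is homogeneous because $\gcd(\deg B,q-1)=1$. By (b) and minimality, $A$ and $B$ are monomials. Then so is $g$, a contradiction.

Being indecomposable and different from $\x^p$, the polynomial $\widetilde g$ is separable. Thus Theorem~\ref{fgs} applies to it.

\medskip
$2^\circ$ The two highest exponents of $g$ differ by at least $q-1\ge3$. By (c), $\deg g$ is not a prime other than $p$. Also $\deg g\ge q$ and $q\nmid\deg g$, so $\deg g$ is not a power of $p$. Hence $p\in\{2,3\}$ and $\deg g=P(P-1)/2$ with $P\ge8$, and the geometric monodromy group of $g$ lies in $\mathrm{P\Gamma L}_2(P)$. Since $q\nmid\deg g$ and $\gcd(\deg g,q-1)=1$, we have $q\ge pP$.

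A nonidentity element of $\mathrm{P\Gamma L}_2(P)$ fixes fewer than $P$ pairs. Indeed, it has two lifts to $\mathrm{P\Gamma L}_2(P^2)$ that differ by $z\mapsto z^P$, and a fixed pair consists of two fixed points of one lift. The fixed points of a lift, if there are at least three, form a projective line over a proper subfield of $\F_{P^2}$. That subfield is $\F_P$ for at most one of the lifts. So at most $(P+P^{2/3}+2)/2<P$ pairs are fixed.

\medskip
$3^\circ$ Let $e_0$ be the multiplicity of $0$ as a root of $g$. We claim that $e_0<P$. Suppose not, and let $I$ be an inertia group of $g$ over $0$. Its orbit lengths are the multiplicities of the roots of $g$, so $I\ne1$. It has a normal Sylow $\ell$-subgroup $S\ne1$ for some prime $\ell$: take $\ell=p$ if $p$ divides $|I|$, and otherwise $I$ is cyclic.

Every $I$-orbit of length prime to $\ell$ is fixed pointwise by $S$. By $2^\circ$, the multiplicities prime to $\ell$ have sum less than $P$. But $e_0\ge P$, and the nonzero roots of a given multiplicity come in sets of size $q-1>P$. Hence all multiplicities are divisible by $\ell$. So $g=B^\ell$, where $B\in K[\x]$ is homogeneous and exceptional. This contradicts minimality.

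\medskip
$4^\circ$ By homogeneity, $q-1$ divides the positive integer $P(P-1)/2-e_0$. Thus $pP\le q\le P^2/2$. Since $q\equiv1\pmod{q-1}$, it follows that $q-1$ divides
\[
e_0+\frac P2-\frac{P^2}{2q}\quad(p=2),\qquad\qquad 2e_0+P-\frac{P^2}q\quad(p=3).
\]
In each case this integer lies strictly between $0$ and $pP-1\le q-1$. This contradiction proves Theorem~B.

\section{Proof of Theorem C}

\subsection{A reduction}\label{red}\

\medskip
Take $C\ge4$. By Theorem~B we may assume that $n\in\{3,4\}$. Suppose that $h$ is monic, that it is not a monomial, and that $\x h(\x^{q-1})$ permutes $\F_{q^n}$.

Let $k=\overline{\F}_q$. Indices $i$ run through $\mathbb Z/n\mathbb Z$. Let $h_i$ be obtained by raising the coefficients of $h$ to the power $q^i$. For $x=(x_i)$ put
\[
F_i(x)=x_ih_i(x_{i+1}/x_i),\qquad F=(F_i).
\]
Define $Z\subset\mathbb A^{2n+1}$ by
\[
v\prod_ix_iy_i(x_i-y_i)=1,\qquad(x_iy_i)^{d-1}\bigl(F_i(x)-F_i(y)\bigr)=0\quad\text{for all }i.
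\]
It is stable under $\Phi:(x_i,y_i,v)\mapsto(x_{i-1}^q,y_{i-1}^q,v^q)$. Let $(\beta_l)$ be a basis of $\F_{q^n}/\F_q$. The substitution $x_i=\sum_l\beta_l^{q^i}\xi_l$, together with the same substitution for $y$, turns $\Phi$ into the usual Frobenius map. So $Z$ is a variety over $\F_q$.

For $j\equiv1\pmod n$, the $\F_{q^j}$-points of $Z$ correspond to the pairs of distinct elements $x_0,y_0\in\F_{q^{jn}}^*$ at which $\x h(\x^{q^j-1})$ takes the same value. Nonzero roots of this polynomial come in sets of $q^j-1>1$ elements. Hence it permutes $\F_{q^{jn}}$ if and only if $Z(\F_{q^j})=\emptyset$.

By the degree of a variety we mean the sum of the degrees of its irreducible components over $k$. B\'ezout's inequality gives $\deg Z\le(3n+1)(2d)^n\le d^{12}$. If $C$ is large enough, Lemma~\ref{LW} below gives the following.
\begin{itemize}
\item[(I)] No irreducible component of $Z$ is stable under $\Phi$.
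\item[(II)] $\x h(\x^{q^j-1})$ permutes $\F_{q^{jn}}$ for infinitely many $j\equiv1\pmod n$.
\end{itemize}
We shall contradict (I) when $h(0)\ne0$, and (II) when $h(0)=0$.

\begin{lem}\label{LW}
For each $r$ there is a constant $c$ with the following property. Let $Z\subset\mathbb A^r$ be a variety over $\F_q$ of degree at most $\Delta$, where $\Delta\ge2$ and $q>\Delta^c$. If $Z(\F_q)=\emptyset$, then no irreducible component of $Z$ is defined over $\F_q$, and there is $J\ge1$ such that $Z(\F_{q^j})=\emptyset$ for all $j\equiv1\pmod J$.
\end{lem}

\begin{proof}
Let $V$ be an absolutely irreducible affine $\F_q$-variety of dimension $e>0$ and degree $\delta$. By \cite{CM}, for $q>2(e+1)\delta^2$ we have
\[
\bigl||V(\F_q)|-q^e\bigr|\le\delta^2q^{e-1/2}+5\delta^{13/3}q^{e-1}.
\]
This gives the first assertion. Let $\Phi$ be the Frobenius map, and let all components $V$ of $Z$ be defined over $\F_{q^{J_0}}$. For $j\equiv1\pmod{J_0}$, every $\F_{q^j}$-point of $Z$ lies in $Z'=\bigcup_V(V\cap\Phi V)$. This subvariety is defined over $\F_q$, has smaller dimension, and has degree at most $\Delta^2$. Now use induction on the dimension.
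\end{proof}

\subsection{The case $h(0)\ne0$}\

\medskip
Let the $x_i$ be independent indeterminates and put $L=k(x)$. All valuations are real-valued and trivial on $k$. For $\eta\in\mathbb R^n$, let $w_\eta$ be the monomial valuation of $L$ with weights $w_\eta(x_i)=\eta_i$; the value of a polynomial is the least weight of its monomials. Call $\eta$ {\em generic} if its coordinates are linearly independent over $\mathbb Q$. In that case $w_\eta$ is the only valuation with these values at the $x_i$.

Write $\lambda_i=\eta_{i+1}-\eta_i$. For each index $z$ define an open convex cone and a linear map by
\[
M_z=\{\eta:\lambda_i<0\text{ for all }i\ne z\},\qquad
(T_z\eta)_i=\begin{cases}\eta_z&\text{if }i=z,\\ d\eta_{i+1}-(d-1)\eta_i&\text{if }i\ne z.\end{cases}
\]
We have $|\det T_z|=(d-1)^{n-1}\ne0$. Put $C_z=T_z(M_z)$.

A vector $y$ over a valued field has {\em type $z$} if $w(y)\in M_z$. Then $w(y_{z+1}/y_z)>0$, and since $h(0)\ne0$ we get $w(F(y))=T_zw(y)$. Taking $y=x$ and $w=w_\eta$ with $\eta\in M_z$ generic shows that the $F_i(x)$ are algebraically independent. So $L$ is finite over $E=k(F(x))$.

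A {\em mate} is a vector $y\in(\overline L{}^*)^n$ with $F(y)=F(x)$. The mates are the images of $x$ under the $E$-embeddings of $L$ in $\overline L$. For each mate $y$, the locus of $(x,y)$ over $k$ is an irreducible component of the subvariety $F(x)=F(y)$ of $(k^*)^{2n}$. We say that $y$ {\em belongs} to this component. Two mates belong to the same component if and only if they are conjugate over $L$.

For a valuation $w$ of $L$, let $S_z(w)$ be the set of components to which a mate of type $z$ belongs. This set does not depend on the extension of $w$ to $\overline L$, since all extensions are conjugate over $L$.

\medskip
$1^\circ$ {\em Let $w_s$, $0\le s\le1$, be valuations of $L$ such that $w_s(g)$ is continuous in $s$ for each $g\in L^*$. If $w_s(F(x))\in C_z$ for all $s$, then $S_z(w_s)$ is constant.}

Fix a component $V$, and let $\Sigma_s$ be the finite multiset of vectors $w_s(y)$, where $y$ belongs to $V$. For a Laurent monomial $y^\nu$, the values $w_s(y^\nu)$ are read from the Newton polygon of a fixed polynomial over $L$. So they vary continuously as a multiset. For any finite subset of $\mathbb R^n$, some integral linear form is injective on it. It follows that $\Sigma_s$ varies continuously.

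Now $V\in S_z(w_s)$ if and only if $\Sigma_s$ meets $M_z$, which is an open condition on $s$. It is also equivalent to $T_z^{-1}w_s(F(x))\in\Sigma_s$, which is a closed condition. This proves $1^\circ$.

\medskip
$2^\circ$ {\em For $z'\ne z$, the open convex set $P(z',z)=\{\eta\in M_{z'}:T_{z'}\eta\in C_z\}$ is nonempty. The set $S_z(w_\eta)$ is the same for all $\eta\in\bigcup_{z'\ne z}P(z',z)$.}

Fix a root $\alpha$ of $h_z$; it is nonzero. Let $\eta$ satisfy $\lambda_z=0$, and let $\varepsilon\ge0$. Define $w_{\eta,\varepsilon}$ to be the monomial valuation in the variables $x_i$ ($i\ne z+1$), of weights $\eta_i$, and $x_{z+1}-\alpha x_z$, of weight $\eta_z+\varepsilon$. It depends continuously on $(\eta,\varepsilon)$, and $w_{\eta,0}=w_\eta$.

Put $\phi=w_{\eta,\varepsilon}(F(x))$. Since $n\ge3$, for $i\ne z$ the linear forms $x_i$ and $x_{i+1}$ involve disjoint sets of the new variables. Hence
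\[
\phi_z\ge\eta_z+\varepsilon,\qquad\phi_i=\eta_i+d\min(0,\lambda_i)\quad(i\ne z).
\]
Let $\eta'=T_z^{-1}\phi$ and $\delta_i=\eta_i'-\eta_i$. Then $\delta_z\ge\varepsilon$, and $(d-1)\delta_i\ge d\delta_{i+1}$ for $i\ne z$. So $\delta_i\ge\varepsilon$ for all $i$. For $i\ne z$ it follows that
\[
(d-1)(\eta_i'-\eta_{i+1}')=\delta_{i+1}+(\eta_{i+1}-\phi_i)\ge\varepsilon+|\lambda_i|.
\]
Thus $\phi\in C_z$ if $\varepsilon>0$, and also if $\lambda_i\ne0$ for all $i\ne z$.

For each $z'\ne z$, choose $\eta^{(z')}$ with $\lambda_z=0$, $\lambda_{z'}=n-2$, and all other $\lambda_i$ equal to $-1$. This point lies in the closure of $M_{z'}$, and $T_{z'}\eta^{(z')}\in C_z$ by the above. So it lies in the closure of $P(z',z)$, which is therefore nonempty. By $1^\circ$, $S_z(w_\eta)=S_z(w_{\eta^{(z')}})$ for all $\eta\in P(z',z)$. Any two of the valuations $w_{\eta^{(z')}}$ are joined by a path of valuations $w_{\eta,\varepsilon}$ with $\varepsilon>0$ in its interior. Another application of $1^\circ$ proves $2^\circ$.

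\medskip
$3^\circ$ {\em The common set in $2^\circ$ consists of a single component $V_z$, which is not the diagonal.}

Choose a generic $\eta\in P(z-1,z)$ and an extension $w$ of $w_\eta$ to $\overline L$. Put $\phi=T_{z-1}\eta$ and $\eta'=T_z^{-1}\phi\in M_z$; both are generic. The valuations $w_\eta$ and $w_{\eta'}$ agree on $E$, since both give $F(x)$ the value $\phi$. The mates of type $z$ are the vectors $\sigma(x)$, where $\sigma:L\to\overline L$ is an $E$-embedding with $w\circ\sigma=w_{\eta'}$. Hence such a mate $y$ exists, $y\ne x$, and all such mates are conjugate over the henselization $E^h$.

A valued function field over the trivially valued field $k$ is defectless if the rational rank of its value group equals its transcendence degree. This is a case of the generalized stability theorem \cite[Theorem~1.1]{Kuh}, and it applies to $E$. All our residue fields are $k$, so
\[
[E^h(y):E^h]=\Bigl(\sum_i\mathbb Z\eta_i':\sum_i\mathbb Z\phi_i\Bigr)=(d-1)^{n-1}.
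\]
On the other hand, $T_z\eta'=T_{z-1}\eta$ gives, for $\delta_i=\eta_i'-\eta_i$,
\[
\delta_z=d\lambda_z,\qquad(d-1)\delta_{z-1}=d(\delta_z+\lambda_{z-1}),\qquad(d-1)\delta_i=d\delta_{i+1}\quad(i\ne z,z-1).
\]
Therefore
\[
\delta_{z+1}=\Bigl(\frac d{d-1}\Bigr)^{n-1}\bigl(d\eta_{z+1}-(d-1)\eta_z-\eta_{z-1}\bigr).
\]
The three indices on the right are distinct. So $\eta'_{z+1}$ has order $(d-1)^{n-1}$ modulo $\sum_i\mathbb Z\eta_i$, and $[L^h(y):L^h]\ge(d-1)^{n-1}$. Thus $E^h(y)$ and $L^h$ are linearly disjoint over $E^h$. All mates of type $z$ are then conjugate over $L^h$, and hence over $L$. This proves $3^\circ$.

\medskip
$4^\circ$ Let $z'\ne z$, let $\eta\in P(z',z)$ be generic, and let $y$ be a mate of type $z$ for an extension $w$ of $w_\eta$. Then $w$ restricts on $k(y)$ to the monomial valuation with weights $T_z^{-1}T_{z'}\eta\in P(z,z')$, and $x$ has type $z'$. Exchanging the roles of $x$ and $y$, we see that $V_{z'}$ is the image of $V_z$ under $(x,y)\mapsto(y,x)$. Given any two indices, we can compare both with a third. So all $V_z$ are equal, say to $V$.

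Raising the elements of $k$ to the power $q$ and shifting all indices by $1$ carries $F_i$ to $F_{i+1}$ and type $z$ to type $z+1$. Hence $\Phi(V_z)=V_{z+1}$, and $V$ is stable under $\Phi$. If one $x_i-y_i$ vanished on $V$, then all of them would, and $V$ would be the diagonal. So $V$ gives a $\Phi$-stable component of $Z$, contrary to (I).

\subsection{The case $h(0)=0$}\

\medskip
Here we use a product in place of the power sums, so that no information is lost modulo $p$. The factorization below is the formal Wiener--Hopf factorization. For the related link between constant terms of powers and small roots, compare \cite{DK}.

Let $\nu$ be the multiplicity of $0$ as a root of $h$, so that $1\le\nu<d$. Put $t=d-1$, and let $\alpha$ run through the distinct nonzero roots of $h$. By (II), we may keep $h$ fixed and let $q$ tend to infinity through values for which $\x h(\x^{q-1})$ permutes $\F_{q^n}$. Implied constants depend only on $h$. Put
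\[
R=q^{n-2},\qquad m=\frac{R-1}{q-1},\qquad M=m+R,\qquad N=M+qR=\frac{q^n-1}{q-1}.
\]
Since $n\ge3$, we have $m\equiv1\pmod q$.

The map $g(u)=uh(u)^{q-1}$ permutes the group $\mu_N$ of $N$th roots of unity. On $\mu_N$ we have $u^{qR}=u^{-M}$, so $g^{tm+\nu M}$ is given by
\[
G=\uu^{tm+\nu M}\,h(\uu)^{tR-t-\nu}\,h_{n-1}(\uu^{-M})^\nu.
\]
For large $q$ this is a Laurent polynomial whose exponents are $O(N/q)$. Expanding $h^{tR}$ and $h_{n-1}(\uu^{-M})^\nu$ at $0$, we find that
\begin{equation}\label{GY}
G\in\frac cY\bigl(1+\uu^Rk[[\uu]]\bigr),\qquad Y=\uu^{t(\nu-1)m}h^{t+\nu},\qquad c=([\uu^\nu]h)^{tR}.
\end{equation}
The multiplicity $e$ of $0$ as a root of $Y$ is $O(R/q)$. Since $q\mid m-1$,
\begin{equation}\label{Ya}
Y\equiv Y_\alpha\pmod{(\uu-\alpha)^q},\qquad Y_\alpha=\alpha^{t(\nu-1)(m-1)}\uu^{t(\nu-1)}h^{t+\nu}.
\end{equation}
There are only finitely many possibilities for $c$ and the $Y_\alpha$. Passing to a subsequence, we may assume that they do not depend on $q$. Fix $T\ge1$, and let $q$ be large in terms of $T$.

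\medskip
$1^\circ$ By induction on the powers of $\y$, the group $1+\y k((\uu))[[\y]]$ is the direct product of
\[
U_-=1+\y\uu^{-1}k[\uu^{-1}][[\y]],\qquad U_0=1+\y k[[\y]],\qquad U_+=1+\y\uu k[[\uu]][[\y]].
\]
Write $1-\y G=A_-\,\omega\,A_+$ accordingly. The same induction shows that, modulo $\y^T$, the $A_\pm$ are Laurent polynomials in $\uu$ with exponents $O(TN/q)$. This also holds for $\prod_{\zeta\in\mu_N}A_\pm(\zeta\uu)$. These two products involve only powers of $\uu^N$, so they are $1$ modulo $\y^T$. Setting $\uu=1$, we get
\[
\omega^N\equiv\prod_{\zeta\in\mu_N}\bigl(1-\y G(\zeta)\bigr)=\prod_{\zeta\in\mu_N}\bigl(1-\y\zeta^{tm+\nu M}\bigr)=(1-\y^{N'})^{N/N'}\pmod{\y^T},
\]
where $N'=N/\gcd(N,tm+\nu M)\ge T$. As $p\nmid N$, it follows that $\omega\equiv1\pmod{\y^T}$.

\medskip
$2^\circ$ Since $Te<R$, \eqref{GY} shows that $(1-\y G)/(1-c\y/Y)$ is congruent modulo $\y^T$ to an element of $U_+$. So the $U_0$-component of $1-c\y/Y$ is also $1$ modulo $\y^T$.

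By Hensel's lemma, $Y-c\y=P_0\prod_\alpha P_\alpha$, where the factors are monic in $k[[\y]][\uu]$ and reduce modulo $\y$ to $\uu^e$ and to powers $(\uu-\alpha)^{e_\alpha}$. Then
\[
1-\frac{c\y}Y=\frac{P_0}{\uu^e}\prod_\alpha\frac{P_\alpha}{(\uu-\alpha)^{e_\alpha}}.
\]
The first factor lies in $U_-$ and the others lie in $U_0U_+$. Hence $\prod_\alpha P_\alpha(0)\in k[[\y]]$ is constant modulo $\y^T$.

\medskip
$3^\circ$ Let $P_\alpha^*$ be the monic factor of $Y_\alpha-c\y$ that reduces to $(\uu-\alpha)^{e_\alpha}$. Neither $e_\alpha$ nor $P_\alpha^*$ depends on $q$. For $q\ge Te_\alpha$, the ideal $(P_\alpha,\y^T)$ contains $(\uu-\alpha)^q$. By \eqref{Ya}, $P_\alpha$ divides $Y_\alpha-c\y$ modulo $\y^T$. Uniqueness in Hensel's lemma gives $P_\alpha\equiv P_\alpha^*\pmod{\y^T}$. Since $T$ was arbitrary, $\prod_\alpha P_\alpha^*(0)$ is constant.

Up to sign, this is a nonempty product of elements $\xi\in\overline{k(\y)}$, each satisfying an equation $Y_\alpha(\xi)=c\y$. At a valuation of $\overline{k(\y)}$ that is negative on $\y$, every such $\xi$ has negative value. So their product is not constant. This contradiction proves Theorem~C.

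\section{A Final Remark}

For the trinomial nothing is left open, and for general $h$ the range in Theorem~B is optimal when $n\ge8$. For $3\le n\le7$ we have not reached $d\le q$: our proofs give $d\le q^{(n-4)/4}$ for $n=5,6,7$, and $d<q^{1/C}$ for $n=3,4$. The loss comes only from counting points, in fact (a) of Section~4 and in Lemma~\ref{LW}. We do not know whether the conclusion of Theorem~B holds for all $n\ge3$ and $2\le d\le q$ once $q$ is large.

\end{document}
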